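\documentclass{article}

\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\I}{\mathbf{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\KM}[1]{\hat{\mathbb{F}}_{#1}}
\newcommand{\RKM}[1]{\widetilde{\mathbb{F}}_{#1}}
\DeclareMathOperator{\clamp}{clamp}

\title{A Short Proof of Uniform Consistency for\\ Survival Isotonic Distributional Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

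\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bladt, Henzi, van den Heuvel and Ziegel that Survival Isotonic Distributional Regression (S-IDR), computed on blocks of suitable size, converges uniformly at the rate $(\log(n)/n)^{\alpha/(1+2\alpha)}$ when the conditional outcome distributions are stochastically ordered and $\alpha$-H\"older in the covariate. One summation by parts compares the Kaplan--Meier estimator on a block directly with the true distribution, and the inequalities of Doob and Hoeffding control the error. No product integrals, Gr\"onwall argument or earlier results on censored data are used. The theorem also becomes stronger: its smoothness assumption on the censoring distributions is removed, and its constant is polynomial, instead of exponential, in the inverse probability of remaining at risk.
\end{abstract}

\setcounter{tocdepth}{2}
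\tableofcontents

\section{Introduction}
A clinician who holds a risk score for each patient may be confident that a better score means longer survival, and yet be unwilling to choose a parametric model for the survival curves. Isotonic distributional regression (IDR) estimates conditional distributions from such an ordering alone \citep{mosching2020,henzi2021}. \citet{bladt2026}, hereafter BHHZ, extend it to right-censored outcomes. Their estimator, S-IDR, applies the min-max formula of isotonic regression to recursively clamped Kaplan--Meier estimators. Their main result, Theorem~4, states that a blocked version of S-IDR is uniformly consistent at the rate $(\log(n)/n)^{\alpha/(1+2\alpha)}$ under the usual stochastic order. This article gives a simpler proof of that result.

The difficulty is that the observations in a block are not identically distributed. The proof of BHHZ, which is the only one we know of, handles this through an intermediate distribution $\bar F$, the product integral of a pooled cumulative hazard. Concentration of the Kaplan--Meier estimator around $\bar F$ is deduced from an inequality of \citet{dabrowska1989} for kernel estimators, by constructing an auxiliary covariate model. The distance from $\bar F$ to the truth is then bounded by passing from sub-distribution functions to cumulative hazards and applying Gr\"onwall's inequality to an integral equation. This second step uses H\"older continuity of the censoring distributions and costs a factor $\exp(1/\eta)$, where $\eta$ is a lower bound on the probability of remaining at risk.

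We avoid $\bar F$, and with it both steps. For any survival function $S$, the error of the Kaplan--Meier estimator is bounded deterministically in terms of the independent variables $\ind{Y_i>t\wedge C_i}/S(t\wedge C_i)$, where $Y_i$ and $C_i$ are the event and censoring times. If $S$ is the survival function of $Y_i$, the $i$th variable is a bounded martingale in $t$, whatever the value of $C_i$. If $S$ is only close to that survival function, the variable is close to a martingale. The entire bias analysis thus reduces to a bound on a difference of two reciprocals.

The ingredients have a long history. Our identity is a finite-sum form of the representation of the Kaplan--Meier ratio in \citet{gill1980}, and its weights are the redistribute-to-the-right masses of \citet{efron1967}. Integration by parts against a monotone function is used for this estimator by \citet{gill1983}. Unequal censoring distributions are treated by \citet{foldes1981} and, through a martingale representation, by \citet{yang1992}, while \citet{zhou1991} also allows unequal outcome distributions. Exponential bounds are given by \citet{foldesrejto1981} and \citet{bitouze1999} for i.i.d.\ data, and by \citet{chen2019} for nearest-neighbour samples with H\"older outcome and censoring densities. Our passage from blocks to the min-max estimator follows the idea of BHHZ, which is related to the norm-reducing property of \citet{robertson1974}. None of these results is assumed below.

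Section~\ref{s:prerequisites} lists the assumptions and the one probabilistic tool we need. Section~\ref{s:block} treats a single block, and Section~\ref{s:sidr} states the consistency theorem. Section~\ref{s:plain} adds, as a by-product, the corresponding result for the unclamped estimator, and Section~\ref{s:discussion} concludes. The complete proof of the main theorem is in Appendix~\ref{a:main}.

\section{Notation and prerequisites}\label{s:prerequisites}
Consider a covariate $X$ with values in an interval $\I\subseteq\R$, an event time $Y$ in $\Rp=[0,\infty)$ and a censoring time $C$ in $[0,\infty]$. Write $T:=Y\wedge C=\min(Y,C)$ and $\Delta:=\ind{Y\le C}$. From $n$ independent copies $(X_i,T_i,\Delta_i)$ we wish to estimate the conditional distribution functions (CDFs) $F_x(y):=\pr(Y\le y\mid X=x)$. The estimator $\KM{}$ of \citet{kaplan1958} on a set $B$ of observations is given by
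\begin{equation}\label{eq:km}
    1-\KM{}(y)=\prod_{t\in\{T_i\colon i\in B,\ T_i\le y\}}\left(1-\frac{\#\{i\in B\colon T_i=t,\ \Delta_i=1\}}{\#\{i\in B\colon T_i\ge t\}}\right).
\end{equation}
Ties and atoms are allowed in all variables.

The following conditions are taken from BHHZ. We write $\kappa_1,\kappa_2,\kappa_3$ for their constants $C_1,C_2,C_3$, and put $\rho_n:=\log(n)/n$.

\begin{condition}[Noninformative censoring]\label{c:indep}
    Given $X$, the times $Y$ and $C$ are independent.
\end{condition}

\begin{condition}[Stochastic ordering]\label{c:order}
    For each $y$, the map $x\mapsto F_x(y)$ is nonincreasing on $\I$.
\end{condition}

\begin{condition}[Positive probability of remaining at risk]\label{c:risk}
    For some $\tau\in\Rp$ and $\eta>0$, we have $\pr(T>\tau\mid X=x)\ge\eta$ for all $x\in\I$.
\end{condition}

\begin{condition}[H\"older continuity]\label{c:holder}
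    For some $\alpha\in(0,1]$ and $\kappa_1>0$, we have $|F_x(y)-F_{x'}(y)|\le\kappa_1|x-x'|^\alpha$ for all $x,x'\in\I$ and $y\le\tau$.
\end{condition}

\begin{condition}[Dense covariates]\label{c:dense}
    For some $\kappa_2,\kappa_3>0$, we have $\pr(A_n)\to1$, where $A_n$ is the event that every subinterval of $\I$ of length $\lambda\ge\delta_n:=\kappa_3\rho_n^{1/(1+2\alpha)}$ contains at least $\kappa_2n\lambda$ of $X_1,\dots,X_n$.
\end{condition}

Our tool is the maximal form of Hoeffding's inequality. Let $M_1,\dots,M_N$ be independent right-continuous martingales on a compact time interval, each with values in a fixed interval of length $\beta$, and let $M:=\sum_i(M_i-\E M_i)$. Then
\begin{equation}\label{eq:hoeffding}
    \pr\Big(\sup_t M(t)\ge N\beta u\Big)\le e^{-2Nu^2},\qquad u>0.
\end{equation}
Indeed, $\E e^{\theta M(t)}\le e^{N\theta^2\beta^2/8}$ by the lemma of \citet{hoeffding1963}. Doob's maximal inequality \citep[Chapter~II]{revuz1999} for the submartingale $e^{\theta M}$ therefore bounds the probability by $\exp(-\theta N\beta u+N\theta^2\beta^2/8)$, and one takes $\theta=4u/\beta$. For $M_i$ constant in time, \eqref{eq:hoeffding} is the usual Hoeffding inequality.

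\section{Warm-up: A single block}\label{s:block}
In this section, $\KM{}$ is the Kaplan--Meier estimator on $N$ observations arising from $(Y_i,C_i)$, $1\le i\le N$, and $R(t):=\#\{i\colon T_i>t\}$. The first result involves no probability.

\begin{lemma}[Deterministic error bound]\label{lem:pathwise}
    Let $F=1-S$ be the CDF of any distribution on $\Rp$ with $S(\tau)>0$, and define
    \[
        Z(t):=\sum_{i=1}^N\frac{\ind{Y_i>t\wedge C_i}}{S(t\wedge C_i)},\qquad t\le\tau.
    \]
    If $R(\tau)>0$, then
    \[
        \sup_{y\le\tau}|\KM{}(y)-F(y)|\le\frac{2}{R(\tau)}\,\sup_{t\le\tau}|Z(t)-N|.
    \]
\end{lemma}
\noindent\emph{Proof.} See Appendix~\ref{a:pathwise}.

\medskip
As $F$ is arbitrary, we may take it to be the distribution we want to estimate, even if none of the $Y_i$ has exactly this distribution. Bias and random error are then controlled together.

\begin{proposition}[Concentration on a heterogeneous sample]\label{prop:block}
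    Let $Y_1,\dots,Y_N,C_1,\dots,C_N$ be independent, with $Y_i\sim F_i$ and $\pr(T_i>\tau)\ge\eta>0$ for all $i$. Let $F$ be the CDF of a distribution on $\Rp$ such that $F(\tau)\le1-\eta$ and $|F_i(y)-F(y)|\le\varepsilon$ for all $i$ and $y\le\tau$. Then
    \[
        \pr\Big(\sup_{y\le\tau}|\KM{}(y)-F(y)|>4\eta^{-3}(u+\varepsilon)\Big)\le3e^{-2Nu^2},\qquad u>0.
    \]
\end{proposition}
\noindent\emph{Proof.} See Appendix~\ref{a:block}.

\section{Survival Isotonic Distributional Regression (S-IDR)}\label{s:sidr}
\subsection{Definition}\label{ss:definition}
We recall the estimator of BHHZ (Appendix~C.3), indexed here by blocks. Fix a minimal block size $c>0$. Let $z_1$ be the smallest number such that $(-\infty,z_1]$ contains at least $c$ of the $X_i$. For as long as possible, let $z_j$ be the smallest number such that $(z_{j-1},z_j]$ contains at least $c$ of them. This gives observed covariate values $z_1<\dots<z_K$, and the observations in these $K$ intervals form the blocks $B_1,\dots,B_K$. Any observations to the right of $z_K$ form an incomplete block $B_{K+1}$, of size less than $c$. We write $J\in\{K,K+1\}$ for the total number of blocks.

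For $1\le a\le b\le J$, let $\KM{a:b}$ be the Kaplan--Meier estimator on $B_a\cup\dots\cup B_b$, and let $\mathcal P_{a:b}$ be the set of partitions of $[a:b]=\{a,\dots,b\}$ into two or more intervals. Put $\clamp(v,v_-,v_+):=\min\{\max\{v,v_-\},v_+\}$.

\begin{definition}[S-IDR with minimal block size $c$]\label{def:sidr}
    Set $\RKM{a:a}:=\KM{a:a}$ and, recursively for $a<b$,
    \begin{equation}\label{eq:clamp}
        \RKM{a:b}(y):=\clamp\Big(\KM{a:b}(y),\ \max_{P\in\mathcal P_{a:b}}\min_{Q\in P}\RKM{Q}(y),\ \min_{P\in\mathcal P_{a:b}}\max_{Q\in P}\RKM{Q}(y)\Big).
    \end{equation}
    At each covariate value $x$ observed in block $B_j$, the estimator is
    \begin{equation}\label{eq:sidr}
        \hat F_x(y):=\min_{1\le a\le j}\ \max_{j\le b\le J}\ \RKM{a:b}(y).
    \end{equation}
    It is extended to $\I$ in any way that keeps $x\mapsto\hat F_x(y)$ nonincreasing.
\end{definition}

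BHHZ prove that the two clamping bounds in \eqref{eq:clamp} are always correctly ordered. Our proof does not need this fact, since it uses only the formula for $\clamp$.

\subsection{Uniform consistency}
Let $\I_n:=\{x\colon[x-\delta_n,x+\delta_n]\subseteq\I\}$.

\begin{theorem}[Uniform consistency]\label{th:main}
    Assume Conditions~\ref{c:indep}--\ref{c:dense}. Let $k\in(0,1]$, and let $\hat F$ be S-IDR with minimal block size $c_n=k\kappa_2n\delta_n$. Then, for every $n\ge2$,
    \[
        \pr\Big(\sup_{x\in\I_n,\ y\le\tau}|\hat F_x(y)-F_x(y)|\ge\tilde C\rho_n^{\alpha/(1+2\alpha)}\Big)\le\pr(A_n^c)+\frac3n,
    \]
    where $\tilde C:=5\eta^{-3}\big((k\kappa_2\kappa_3)^{-1/2}+\kappa_1\max\{1,\kappa_3\}\big)$. In particular, the probability tends to zero.
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{a:consistency}.

\medskip
Theorem~\ref{th:main} contains Theorem~4 of BHHZ: the estimator, the block sizes and the rate are the same, and their Condition~7 is our standing assumption that $X\in\I$. Their Condition~6, H\"older continuity of the censoring distributions, is not required. Subject to Conditions~\ref{c:indep} and~\ref{c:risk}, the law of $C$ may depend on the covariate arbitrarily. In addition, the excluded boundary region has width $\delta_n$ instead of $4\delta_n$.

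\section{Extension to the plain survival IDR}\label{s:plain}
The \emph{plain survival IDR} $\hat F^{\mathrm{pl}}$ of BHHZ is obtained by taking $c=1$, so that each distinct covariate value forms a block, and using $\KM{a:b}$ in place of $\RKM{a:b}$ in \eqref{eq:sidr}. Their Theorem~1 gives its rate under hazard rate ordering. That result also follows from the identity behind Lemma~\ref{lem:pathwise}; it plays no part in the proof of Theorem~\ref{th:main}.

\begin{theorem}[Uniform consistency without clamping]\label{th:plain}
    Assume Conditions~\ref{c:indep} and~\ref{c:risk}--\ref{c:dense}. Suppose that each $F_x$ has a density $f_x$, and that the hazard rate $f_x(y)/(1-F_x(y))$ is nonincreasing in $x\in\I$ for each $y\le\tau$. Then, for every $n\ge2$,
    \[
        \pr\Big(\sup_{x\in\I_n,\ y\le\tau}|\hat F^{\mathrm{pl}}_x(y)-F_x(y)|\ge C^{\mathrm{pl}}\rho_n^{\alpha/(1+2\alpha)}\Big)\le\pr(A_n^c)+\frac6{n^2},
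    \]
    where $C^{\mathrm{pl}}:=12\eta^{-2}(\kappa_2\kappa_3)^{-1/2}+\kappa_1\max\{1,\kappa_3\}$.
\end{theorem}
\noindent\emph{Proof.} See Appendix~\ref{a:plain}.

\section{Discussion}\label{s:discussion}
The censoring distributions enter our argument only through the number $R(\tau)$ of subjects still at risk, which explains why their smoothness is irrelevant. We have not tried to optimise the power of $\eta$.

Like the theorem of BHHZ, Theorem~\ref{th:main} needs a block size that depends on $\alpha$. They conjecture that S-IDR attains the same rate with $c=1$. We do not settle this, since Proposition~\ref{prop:block} gives no information on blocks of bounded size.

\clearpage
\appendix

\section{Proofs for S-IDR}\label{a:main}
\subsection{Summation by parts: Proof of Lemma~\ref{lem:pathwise}}\label{a:pathwise}
\begin{proof}
Both $\KM{}$ and $F$ vanish below $0$, so fix $y\in[0,\tau]$. Let $t_1<\dots<t_p=y$ be the distinct elements of $\{T_i\colon T_i\le y\}\cup\{y\}$, and let $t_0:=-1$. With $\hat S:=1-\KM{}$, put
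\[
    w_l:=\frac{\hat S(t_{l-1})}{R(t_{l-1})},\qquad R_l':=\#\{i\colon T_i>t_{l-1},\ Y_i>t_l\},\qquad 1\le l\le p.
\]
No $T_i$ lies in $(t_{l-1},t_l)$, so $R(t_{l-1})$ subjects are at risk at $t_l$, and $R_l'$ of them have no event there. Hence \eqref{eq:km} reads $\hat S(t_l)=w_lR_l'$. Since $R_l'\ge R(t_l)$, it follows that
\[
    0<w_1\le\dots\le w_p\le1/R(\tau).
\]

Consider the $i$th summand of $Z$ between $t_{l-1}$ and $t_l$. If $T_i\le t_{l-1}$, it does not change. Otherwise $C_i\ge T_i\ge t_l$, and it moves from $1/S(t_{l-1})$ to $\ind{Y_i>t_l}/S(t_l)$. Therefore
\[
    w_l\big(Z(t_l)-Z(t_{l-1})\big)=\frac{w_lR_l'}{S(t_l)}-\frac{w_lR(t_{l-1})}{S(t_{l-1})}=\frac{\hat S(t_l)}{S(t_l)}-\frac{\hat S(t_{l-1})}{S(t_{l-1})}.
\]
Summing over $l$ and using $\hat S(t_0)=S(t_0)=1$ gives
\begin{equation}\label{eq:identity}
    F(y)-\KM{}(y)=S(y)\sum_{l=1}^pw_l\big(Z(t_l)-Z(t_{l-1})\big).
\end{equation}
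For any function $D$ with $D(t_0)=0$, summation by parts and the monotonicity of the weights yield
\begin{equation}\label{eq:abel}
    \Big|\sum_{l=1}^pw_l\big(D(t_l)-D(t_{l-1})\big)\Big|
    =\Big|w_pD(t_p)-\sum_{l=1}^{p-1}(w_{l+1}-w_l)D(t_l)\Big|
    \le\frac{2\max_l|D(t_l)|}{R(\tau)}.
\end{equation}
Take $D=Z-N$ and use $S(y)\le1$.
\end{proof}

\subsection{Concentration: Proof of Proposition~\ref{prop:block}}\label{a:block}
\begin{proof}
We may assume $u\le\eta/2$, since otherwise the threshold exceeds $1$. Both $S=1-F$ and $S_i:=1-F_i$ are at least $\eta$ up to time $\tau$. Define
\[
    M_i(t):=\frac{\ind{Y_i>t\wedge C_i}}{S_i(t\wedge C_i)},\qquad -1\le t\le\tau.
\]
The process $\ind{Y_i>t}/S_i(t)$ is a martingale, because $\pr(Y_i>t\mid Y_i>s)=S_i(t)/S_i(s)$ for $s\le t$. Given the censoring times, $M_i$ is this martingale stopped at a fixed time. The $M_i$ are then independent, with mean $1$ and values in $[0,1/\eta]$.

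Apply \eqref{eq:hoeffding} to $(M_i)_i$ and $(-M_i)_i$ conditionally on the censoring times, and to $(-\ind{T_i>\tau})_i$ unconditionally. With probability at least $1-3e^{-2Nu^2}$, we obtain
\[
    \sup_t\Big|\sum_{i=1}^NM_i(t)-N\Big|\le\frac{Nu}{\eta}\qquad\text{and}\qquad R(\tau)\ge N(\eta-u)\ge\frac{N\eta}2.
\]
Moreover, $|1/S-1/S_i|\le\varepsilon/\eta^2$ up to time $\tau$, so $|Z-\sum_iM_i|\le N\varepsilon/\eta^2$. On the above event we thus have $\sup_{t\le\tau}|Z(t)-N|\le N(u+\varepsilon)/\eta^2$, and Lemma~\ref{lem:pathwise} gives the claim.
\end{proof}

\subsection{Consistency: Proof of Theorem~\ref{th:main}}\label{a:consistency}
\begin{proof}
Condition on covariates $X_1,\dots,X_n$ for which $A_n$ holds. The blocks are then fixed, and by Condition~\ref{c:indep} all event and censoring times are independent, with $Y_i\sim F_{X_i}$. Put
\[
    u:=\sqrt{\log(n)/c_n},\qquad\varepsilon:=\kappa_1\delta_n^\alpha,\qquad\gamma:=4\eta^{-3}(u+\varepsilon).
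\]

\medskip\noindent\textbf{The blocks.}
Set $z_0:=\inf\I$ and $z_{K+1}:=\sup\I$. By construction, each open interval $(z_{j-1},z_j)$ contains fewer than $c_n\le\kappa_2n\delta_n$ covariates. As $A_n$ holds,
\begin{equation}\label{eq:mesh}
    z_j-z_{j-1}<\delta_n,\qquad 1\le j\le K+1.
\end{equation}
If $K=0$, this makes $\I_n$ empty, so assume $K\ge1$. Apply Proposition~\ref{prop:block} to each $B_j$, $j\le K$, with $F=F_{z_j}$. If $J=K+1$, apply it also to $B_K\cup B_{K+1}$ with $F=F_{z_K}$. Its hypotheses hold by \eqref{eq:mesh} and Conditions~\ref{c:risk} and~\ref{c:holder}. There are $J\le n$ samples, each of size at least $c_n$, and $e^{-2c_nu^2}=n^{-2}$. Hence, with probability at least $1-3/n$, we have for all $y\le\tau$
\begin{equation}\label{eq:good}
    |\KM{j:j}(y)-F_{z_j}(y)|\le\gamma\quad(1\le j\le K),\qquad|\KM{K:J}(y)-F_{z_K}(y)|\le\gamma.
\end{equation}
Assume \eqref{eq:good} from now on, fix $y\le\tau$ and omit it from the notation.

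\medskip\noindent\textbf{The min-max formula.}
The formula for $\clamp$ gives $\min\{v_-,v_+\}\le\clamp(v,v_-,v_+)\le v_+$. In \eqref{eq:clamp}, both $v_-$ and $v_+$ are values $\RKM{Q}$ on proper subintervals $Q$ of $[a:b]$. Using induction on $b-a$ for the first inequality, we get
\begin{equation}\label{eq:between}
    \RKM{a:b}\ge\min_{a\le l\le b}\KM{l:l},\qquad\RKM{a:b}\le\max_{Q\in P}\RKM{Q}
\end{equation}
for every interval partition $P$ of $[a:b]$, including the trivial one.

Let $1\le j\le K$. For any $b\ge j$, we can partition $[j:b]$ into singletons $[l:l]$ with $j\le l\le K$ and, if $b=K+1$, the pair $[K:K+1]$. For this pair, $\clamp(v,v_-,v_+)\le\max\{v,v_-\}$ and \eqref{eq:good} show that
\[
    \RKM{K:K+1}\le\max\{\KM{K:K+1},\KM{K:K}\}\le F_{z_K}+\gamma.
\]
Now take $a=j$ or $b=j$ in \eqref{eq:sidr}. By \eqref{eq:good}, \eqref{eq:between} and Condition~\ref{c:order},
\[
    F_{z_j}-\gamma\le\min_{a\le j}\RKM{a:j}\le\hat F_{z_j}\le\max_{b\ge j}\RKM{j:b}\le F_{z_j}+\gamma.
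\]

\medskip\noindent\textbf{Interpolation.}
By \eqref{eq:mesh}, each $x\in\I_n$ lies in some $[z_j,z_{j+1}]$ with $1\le j<K$. Monotonicity of $\hat F$ in the covariate and Condition~\ref{c:holder} give
\[
    F_x-\varepsilon-\gamma\le\hat F_{z_{j+1}}\le\hat F_x\le\hat F_{z_j}\le F_x+\varepsilon+\gamma.
\]
Finally,
\[
    \varepsilon+\gamma<5\eta^{-3}(u+\varepsilon)=5\eta^{-3}\big((k\kappa_2\kappa_3)^{-1/2}+\kappa_1\kappa_3^\alpha\big)\rho_n^{\alpha/(1+2\alpha)}\le\tilde C\rho_n^{\alpha/(1+2\alpha)}.
\]
Averaging over the covariates completes the proof.
\end{proof}

\section{Plain survival IDR: Proof of Theorem~\ref{th:plain}}\label{a:plain}
Under hazard rate ordering, $Z$ is a martingale plus a monotone drift, and the drift contributes to \eqref{eq:identity} with a known sign. The last paragraph of the proof is the min-max argument of \citet{mosching2020}, which BHHZ also use.

\begin{proof}
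Condition on covariates for which $A_n$ holds, and put $u:=(2\log(n)/(\kappa_2n\delta_n))^{1/2}$. Fix $a\le b$ such that $B_a\cup\dots\cup B_b$ has $N\ge\kappa_2n\delta_n$ elements. We claim that each of the bounds
\begin{equation}\label{eq:plain}
    \KM{a:b}\le F_{z_a}+8u/\eta^2,\qquad\KM{a:b}\ge F_{z_b}-8u/\eta^2
\end{equation}
holds on $(-\infty,\tau]$ with probability at least $1-3n^{-4}$. As before, we may assume $u\le\eta/2$.

Take $F=F_{z_a}$ for the first bound and $F=F_{z_b}$ for the second. Let $S,h$ be the survival function and hazard rate of $F$, and $S_i,h_i$ those of $Y_i$. For $i\in B_a\cup\dots\cup B_b$ and $-1\le t\le\tau$, define
\[
    \Gamma_i(t):=\int_{-1}^{t\wedge T_i}\frac{h(v)-h_i(v)}{S(v)}\dd v,\qquad
    M_i(t):=\frac{\ind{Y_i>t\wedge C_i}}{S(t\wedge C_i)}-\Gamma_i(t).
\]
Given the censoring times, the $M_i$ are independent martingales with mean $1$. Indeed, $M_i$ is constant from $T_i$ onwards, and for $s\le t\le\tau\wedge C_i$,
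\[
    S_i(s)\,\E[M_i(t)-M_i(s)\mid Y_i>s]=\frac{S_i(t)}{S(t)}-\frac{S_i(s)}{S(s)}-\int_s^t\big(h(v)-h_i(v)\big)\frac{S_i(v)}{S(v)}\dd v=0,
\]
because the integrand is the derivative of the absolutely continuous function $S_i/S$.

For $F=F_{z_a}$ we have $h\ge h_i$, so $\Gamma_i$ is nondecreasing and $0\le\Gamma_i\le\int_0^\tau h/S=1/S(\tau)-1\le1/\eta$. For $F=F_{z_b}$ we have $h\le h_i$ and $S\ge S_i$, so $\Gamma_i$ is nonincreasing and $0\le-\Gamma_i\le\int_0^\tau h_i/S_i\le1/\eta$. In both cases $M_i$ takes values in a fixed interval of length $2/\eta$. Put $D:=\sum_i(M_i-1)$. Three applications of \eqref{eq:hoeffding}, as in Appendix~\ref{a:block}, show that $\sup_t|D(t)|\le2Nu/\eta$ and $R(\tau)\ge N\eta/2$ with probability at least $1-3e^{-2Nu^2}\ge1-3n^{-4}$.

Insert $Z=N+D+\sum_i\Gamma_i$ into \eqref{eq:identity}. By \eqref{eq:abel}, the contribution of $D$ is at most $8u/\eta^2$ in absolute value. The contribution of the $\Gamma_i$ is nonnegative in the first case and nonpositive in the second. This proves the claim.

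With probability at least $1-6n^{-2}$, both bounds in \eqref{eq:plain} therefore hold for all such pairs $a\le b$. Let $x\in\I_n$, and let $z_a$ and $z_j$ be the smallest and largest covariate values in $[x-\delta_n,x]$. On $A_n$, each range $[a:b]$ with $b\ge j$ has at least $\kappa_2n\delta_n$ observations. Thus, on $(-\infty,\tau]$,
\[
    \hat F^{\mathrm{pl}}_x\le\hat F^{\mathrm{pl}}_{z_j}\le\max_{b\ge j}\KM{a:b}\le F_{z_a}+8u/\eta^2\le F_x+\kappa_1\delta_n^\alpha+8u/\eta^2.
\]
If instead $z_j$ and $z_b$ are the smallest and largest covariate values in $[x,x+\delta_n]$, then
\[
    \hat F^{\mathrm{pl}}_x\ge\hat F^{\mathrm{pl}}_{z_j}\ge\min_{a\le j}\KM{a:b}\ge F_{z_b}-8u/\eta^2\ge F_x-\kappa_1\delta_n^\alpha-8u/\eta^2.
\]
Since $8\sqrt2<12$, the error is less than $C^{\mathrm{pl}}\rho_n^{\alpha/(1+2\alpha)}$.
\end{proof}

Conditions~\ref{c:holder} and~\ref{c:dense} were used only on $[x-\delta_n,x+\delta_n]$. If they hold only on a subinterval of $\I$, the conclusion therefore remains valid with $\I_n$ and $A_n$ defined from that subinterval.

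\end{document}
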